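\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{On a short proof of the $L_p$-solvability of stochastic parabolic
integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mikulevicius and Pragarauskas on the
solvability, in fractional Sobolev spaces, of the model Zakai equation with
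jumps. The noise inputs are removed by scalar Ornstein--Uhlenbeck processes,
one for each dyadic frequency, and the remaining equation is solved
explicitly. Neither parabolic singular integrals nor the It\^o--Wentzell
formula are needed. The two additional hypotheses on the jump input in the
original theorem are shown to hold automatically.
\end{abstract}

\section{Introduction}

Fix $T>0$, $\alpha\in(0,2]$ and a complete probability space
$(\Omega,\mathcal F,\mathbf P)$ whose filtration $(\mathcal F_t)$ satisfies
the usual conditions. Suppose that it carries a cylindrical Wiener process $W$
in a separable Hilbert space $Y$ and two adapted point measures. The first,
$\mu(dt,dy)$, has marks in $\R_0^d=\R^d\setminus\{0\}$ and compensator
$\ell_t(dy)dt$, where
\[
\ell_t(dy)=l(t,y)\frac{dy}{|y|^{d+\alpha}}.
\]
The second has marks in a $\sigma$-finite measure space $(U,\mathcal U,\Pi)$
and compensator $\Pi(d\upsilon)dt$. Denote the compensated measures by $q$
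and $\eta$. Our subject is the Cauchy problem in $E=[0,T]\times\R^d$
\begin{align}
du(t,x)={}&(Au-\lambda u+f)(t,x)\,dt
 +\int_U\Phi(t,x,\upsilon)\,\eta(dt,d\upsilon)\notag\\
&+\int_{\R_0^d}[u(t-,x+y)-u(t-,x)+g(t,x,y)]\,q(dt,dy)\label{eq}\\
&+[\sigma^i(t)\partial_iu(t,x)+h(t,x)]\,dW_t,\qquad u(0,x)=u_0(x).\notag
\end{align}
Here $\lambda\ge0$, repeated coordinate indices are summed, and $A=A[m,b,B]$
is the operator
\begin{align}
A(t)v(x)={}&\int_{\R^d_0}[v(x+y)-v(x)-\chi(y)(\nabla v(x),y)]\,
 m(t,y)\frac{dy}{|y|^{d+\alpha}}\notag\\
&+(b(t),\nabla v(x))+\tfrac12B^{ij}(t)\partial^2_{ij}v(x),\label{op}
\end{align}
with $\chi(y)=1_{\alpha>1}+1_{\alpha=1}1_{|y|\le1}$. Only terms of order
$\alpha$ are kept: $m,l,q,g$ vanish if $\alpha=2$; $B,\sigma$ vanish if
$\alpha<2$; and $b$ vanishes if $\alpha\ne1$. The coefficients are random and
merely measurable. An equation of this kind governs the filtering density when
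the signal is a sum of two independent stable-like processes, one of which is
observed.

The $L_p$-theory of second order equations with Wiener noise is due to Krylov
\cite{Kr}. In \cite{KK}, Kim and Kim treated a random multiple of the
fractional Laplacian with L\'evy noise and $q=0$. In \cite{MP}, Mikulevicius
and Pragarauskas solved the full problem \eqref{eq} in fractional Sobolev
spaces. Their proof rests on three separate results: a singular integral
estimate from \cite{MP92}, a parabolic Littlewood--Paley inequality from
\cite{MP12}, and the continuity of $A$ (see \cite{DK}). It also uses a theory
of smooth solutions, a representation of point measures on an extended
probability space, and the It\^o--Wentzell formula with jumps.

In \cite{MPh}, more general L\'evy measures were admitted for $q=0$ by
verifying a stochastic H\"ormander condition. Possibly degenerate equations
were studied in \cite{GW}. For deterministic equations, mean oscillation and
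level set arguments were developed in \cite{DL,DR}; they require no smoothness
of the kernel or of its minorant. A harmonic analytic approach to stochastic
maximal regularity is also the subject of the recent preprint \cite{New},
whose text was not available for comparison.

Here we derive the main theorem of \cite{MP} from basic stochastic calculus
and three classical inequalities: the Littlewood--Paley inequality in $\R^d$,
the scalar Hardy--Littlewood inequality, and the moment inequality for
stochastic integrals. The proof has two steps.

\smallskip
(a) If $f$ is the only non-zero input, then \eqref{eq} is a scalar linear
equation for each Fourier mode. Its explicit solution is estimated by means of
one barrier function, which also yields the continuity of $A$.

(b) If we may choose $f$, then the other inputs are handled by damping the
$j$-th dyadic block at the scalar rate $N2^{j\alpha}$. For large $N$ the
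stochastic terms containing $u$ become a small perturbation.

\smallskip\noindent
The sum of two such solutions solves \eqref{eq}. The resulting estimate is in
terms of $f$ and $g$ themselves, and a deterministic lemma converts it to the
form given in \cite{MP}.

Several ingredients are known. Subtracting the solution of a simpler equation,
and shifting $x$ along a random path, are devices of \cite{Kr}. Averaging over
an auxiliary process in (a) is taken from \cite{MP}; see also \cite{KP}. Dong,
Jung and Kim \cite{DJK} prove the continuity of $A$ by pointwise bounds on
dyadic blocks, as we do. Duality with a maximal function in time was applied
to stochastic convolutions in \cite{NVW}. Inequality \eqref{sum} condenses a
computation in \cite{MP,MP12}, and the splitting in Lemma~\ref{shift} imitates
the martingale decomposition of Davis \cite{Da}. What appears to be new is
step (b), the use of one barrier for both purposes in (a), and
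Lemma~\ref{shift} itself.

Section 2 contains the notation and the statements, and Section 3 the basic
dyadic estimates. Steps (a) and (b) are carried out in Sections 4 and 5. The
theorems are proved in Section 6.

\section{Notation, function spaces and main results}

\subsection{Notation}

We write $|\cdot|_p$ for the $L_p$-norm with respect to Lebesgue measure,
$r'$ for the exponent conjugate to $r$, $\mathcal S$ for the Schwartz space,
and $\hat v(\xi)=\int e^{-i(\xi,x)}v(x)dx$. Put
\[
J^\beta=(1-\Delta)^{\beta/2},\qquad a_j=2^{j\alpha},\qquad
\Sigma^{ij}=(\sigma^i,\sigma^j)_Y .
\]
Positive constants $C,c$ may change from line to line. They depend only on
$\alpha,\beta,p,d,T$ and the numbers $K,\delta$ below, and never on $\lambda$.

All coefficients and inputs are jointly measurable and progressive in
$(t,\omega)$, and $u_0$ is $\mathcal F_0$-measurable. A progressive function
agrees with a predictable one for almost all $(t,\omega)$, and that version is
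used in stochastic integrals.

\subsection{Function spaces}

Fix real even $\varphi_j\in\mathcal S$, $j\ge0$, with
$\sum_j\hat\varphi_j=1$, such that $\hat\varphi_j=\phi(2^{-j}\cdot)$ for
$j\ge1$, where $\phi$ is supported in $\{1/2\le|\xi|\le2\}$. The dyadic blocks
of a function $v$ of $x$ are denoted by $v_j=\varphi_j*v$. For a Banach space
$V$, the spaces $H_p^\beta(\R^d,V)$ and $B_{pp}^\beta(\R^d,V)$ have the norms
\[
\big|\,|J^\beta v|_V\big|_p\qquad\text{and}\qquad
\Big(\sum_{j\ge0}2^{j\beta p}\big|\,|v_j|_V\big|_p^p\Big)^{1/p}.
\]
In both scales $J^\kappa$ is an isomorphism that lowers $\beta$ by $\kappa$,
with bounds independent of $V$ (see \cite[Section 6.2]{BL}).

Taking in addition the $L_p$-norm over $[0,T]\times\Omega$, we obtain
$\HH_p^\beta(E,V)$ and $\BB_{pp}^\beta(E,V)$. The $L_p$-norm over $[0,T]$
alone gives $H^\beta_p(E,V)$, and that over $\Omega$ alone gives
$\BB_{pp}^\beta(\R^d,V)$. We omit $V=\R$, often omit the domain, and put
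$\LL_p=\HH_p^0(E)$. As in \cite{MP}, the symbols
$\HH_{r,p}^\beta,\BB_{r,pp}^\beta$ refer to $V=L_r(U,\Pi)$, and
$\bar\HH_{r,p}^\beta,\bar\BB_{r,pp}^\beta$ to $V=L_r(\R_0^d,\ell_t)$.

The noise inputs are collected in a triple $G=(g,\Phi,h)$. Let $\GG^\beta$ be
the Banach space of triples with finite norm
\begin{align*}
|G|_{\GG^\beta}={}&|g|_{\bar\HH_{2,p}^{\beta+\alpha/2}}
+|g|_{\bar\BB_{p,pp}^{\beta+\alpha-\alpha/p}}\\
&+|\Phi|_{\HH_{2,p}^{\beta+\alpha/2}}
+|\Phi|_{\BB_{p,pp}^{\beta+\alpha-\alpha/p}}
+|h|_{\HH_p^{\beta+\alpha/2}(E,Y)} .
\end{align*}
We identify $g$ with $(g,0,0)$.

The \emph{Littlewood--Paley inequality} states that, for $1<p<\infty$ and a
Hilbert space $V$,
\begin{equation}\label{LP}
|v|_{H_p^\beta(\R^d,V)}\asymp
\Big|\Big(\sum_j4^{j\beta}|v_j|_V^2\Big)^{1/2}\Big|_p ,
\end{equation}
with constants independent of $V$. See \cite[2.5.6]{Tr}; the Hilbert case
follows from the scalar one by Khintchine's inequality. By duality, if scalar
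functions $v^j\in L_p$ have spectra in $\operatorname{supp}\hat\varphi_j$,
then
\begin{equation}\label{LP2}
\Big|\sum_jv^j\Big|_{H_p^\beta}\le
C\Big|\Big(\sum_j4^{j\beta}|v^j|^2\Big)^{1/2}\Big|_p ,
\end{equation}
and the series converges in $H_p^\beta$ when the right side is finite.

The \emph{Hardy--Littlewood inequality} is used in the following form
\cite[III.2.2]{St}. If $k\ge0$ has an integrable, radially non-increasing
majorant on $\R^n$, then
\begin{equation}\label{HL}
\Big|\sup_{s>0}\,s^nk(s\,\cdot)*|\zeta|\Big|_r\le C(k,r)|\zeta|_r,
\qquad1<r\le\infty .
\end{equation}

\subsection{Main results}

Let $K,\delta>0$. For $\alpha<2$ we fix a non-random measurable function
$m_0(t,y)\ge0$ satisfying the next assumption. For $\alpha=2$ we put $m_0=0$.

\medskip\noindent\textbf{Assumption $\mathbf{A_0}$.}
The function $m_0$ is homogeneous of degree zero in $y$. For all $t$,
\[
\inf_{|\xi|=1}\int_{S^{d-1}}|(z,\xi)|^\alpha m_0(t,z)\,dz\ge\delta,
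\]
and $\int_{S^{d-1}}z\,m_0(t,z)\,dz=0$ if $\alpha=1$.

\medskip\noindent\textbf{Assumption A.}
Almost surely, for all $t$ and $y$:

(i) $m,l\ge0$, the matrix $B$ is symmetric, and
$m,\ l,\ |b^i|,\ |B^{ij}|,\ |\sigma^i|_Y\le K$;

(ii) if $\alpha=1$, then $\int_{r\le|y|\le R}y\,m(t,y)|y|^{-d-1}dy=0$
whenever $0<r<R<\infty$;

(iii) $m-l\ge m_0$ if $\alpha<2$, and $B-\Sigma\ge\delta\,\mathrm{Id}$ if
$\alpha=2$.

\begin{remark}\rm
For $\alpha<2$ these assumptions are weaker than those of \cite{MP}, where
$m_0$ is also smooth in $y$ and the two point measures have no common jumps.

For $\alpha=2$, condition (iii) is printed in \cite{MP} with
$B-\frac12\Sigma$. Because of the factor $\frac12$ in \eqref{op}, this has to
be read as $B-\Sigma$; otherwise the theorem is false. Indeed, take $d=1$,
$Y=\R$, $B=1$, $\sigma^2=3/2$, $\lambda=0$, $u_0=e^{-x^2}$ and no other
inputs. A solution for $p=2$ would satisfy
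$|\hat u(t,\xi)|=e^{t\xi^2/4}|\hat u_0(\xi)|=\sqrt\pi\,e^{(t-1)\xi^2/4}$,
which is not square integrable for $t\ge1$.
\end{remark}

\begin{definition}
A strong solution of \eqref{eq} is a function $u\in\HH_p^{\beta+\alpha}(E)$
such that $u$ is c\`adl\`ag in $H_p^\beta(\R^d)$, $Au\in\HH_p^\beta(E)$, and
the integral form of \eqref{eq}, paired with any $\varphi\in\mathcal S$, holds
almost surely for all $t\in[0,T]$.
\end{definition}

\begin{theorem}\label{main1}
Let $\alpha\in(0,2]$, $\beta\in\R$, $p\ge2$, and let Assumptions
$\mathrm A_0$ and $\mathrm A$ hold. For any
$u_0\in\BB_{pp}^{\beta+\alpha-\alpha/p}(\R^d)$, $f\in\HH_p^\beta(E)$ and
$G=(g,\Phi,h)\in\GG^\beta$, problem \eqref{eq} has exactly one strong
solution, and
\begin{equation}\label{est1}
|u|_{\HH_p^{\beta+\alpha}}\le C\Big(|u_0|_{\BB_{pp}^{\beta+\alpha-\alpha/p}}
+|f|_{\HH_p^\beta}+|G|_{\GG^\beta}\Big).
\end{equation}
\end{theorem}

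The estimate of \cite{MP} is written in terms of
\[
\Lambda g(t,x,y)=g(t,x-y,y),\qquad
I_\varepsilon g(t,x)=\int_{|y|>\varepsilon}(\Lambda g-g)(t,x,y)\,\ell_t(dy).
\]
The next statement is the main theorem of that paper, except that its first
two conclusions are hypotheses there.

\begin{theorem}\label{main2}
Under the assumptions of Theorem~\ref{main1}, we have
$\Lambda g\in\GG^\beta$, the limit $Ig=\lim_{\varepsilon\to0}I_\varepsilon g$
exists in $\HH_p^\beta(E)$, and the unique strong solution of \eqref{eq}
satisfies
\begin{align*}
|u|_{\HH_p^{\beta+\alpha}}\le C\Big(&|u_0|_{\BB_{pp}^{\beta+\alpha-\alpha/p}}
+|f+Ig|_{\HH_p^\beta}+|h|_{\HH_p^{\beta+\alpha/2}(E,Y)}\\
&+|\Phi|_{\HH_{2,p}^{\beta+\alpha/2}}
+|\Phi|_{\BB_{p,pp}^{\beta+\alpha-\alpha/p}}\\
&+|\Lambda g|_{\bar\HH_{2,p}^{\beta+\alpha/2}}
+|\Lambda g|_{\bar\BB_{p,pp}^{\beta+\alpha-\alpha/p}}\Big),
\end{align*}
where $C=C(\alpha,\beta,p,d,T,K,\delta)$.
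\end{theorem}

The operator $J^\beta$ commutes with $\Lambda$, with $I_\varepsilon$ and with
all operators in \eqref{eq}. We therefore take $\beta=0$ from now on, and
write $\GG=\GG^0$.

\section{Dyadic estimates}

For a triple $G$, define the following functions of $(t,x,\omega)$:
\begin{align*}
\|G\|^2&=\int|g|^2\ell_t(dy)+\int|\Phi|^2\Pi(d\upsilon)+|h|_Y^2,\\
[G]^p&=\int|g|^p\ell_t(dy)+\int|\Phi|^p\Pi(d\upsilon).
\end{align*}
For fixed $(t,\omega)$, put
\[
|G|_*^p=\int_{\R^d}\Big\{\Big(\sum_ja_j\|G_j\|^2\Big)^{p/2}
+\sum_ja_j^{p-1}[G_j]^p\Big\}dx .
\]
By \eqref{LP}, $|G|_\GG^p\asymp\E\int_0^T|G(t)|_*^pdt$. Since $p\ge2$, we
also have
\begin{equation}\label{geom}
\big|\,\|G_j\|+[G_j]\,\big|_p\le2a_j^{-1/2}|G|_*,\qquad\text{and hence}\qquad
\big|\,\|G\|+[G]\,\big|_p\le C|G|_* .
\end{equation}

We use two weights,
\[
w(x)=(1+|x|^2)^{-(d+\alpha)/2}\ \le\ \rho(x)=(1+|x|^2)^{-(d+\alpha/2)/2},
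\]
and set $\rho_j=2^{jd}\rho(2^j\cdot)$. For every integer $j$, scaling gives
\begin{gather}
\rho_j(x+y)\le C\rho_j(x)\quad\text{if }|y|\le2^{-j},\label{slow}\\
\int(1\wedge2^j|y|)^2\ell_t(dy)\le Ca_j .\label{mass}
\end{gather}
Choose $\theta_j\in\mathcal S$, $j\ge0$, with $\hat\theta_j=1$ near
$\operatorname{supp}\hat\varphi_j$, so that $\theta_j=2^{jd}\theta(2^j\cdot)$
for $j\ge1$ and $\hat\theta\in C_0^\infty(\R_0^d)$. Then $v_j=\theta_j*v_j$
and
\begin{equation}\label{theta}
|D^\gamma\theta_j(x)|\le C2^{j(d+|\gamma|)}w(2^jx),\qquad|\gamma|\le2 .
\end{equation}
By \eqref{slow}, \eqref{theta}, the mean value theorem and Jensen's
inequality, for $r\in\{2,p\}$ and $|y|\le2^{-j}$,
\begin{equation}\label{block}
|v_j|^r\le C\rho_j*|v_j|^r,\qquad
|v_j(\cdot+y)-v_j|^r\le C(2^j|y|)^2\rho_j*|v_j|^r .
\end{equation}

The following well-known consequence of \eqref{HL} removes such convolutions.
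We apply it in $x$ with $k=\rho$, and in $t$ with $k(t)=e^{-t}1_{t>0}$.

\begin{lemma}\label{aver}
Let $k$ be as in \eqref{HL}, and let $k^j=s_j^nk(s_j\,\cdot)$ with arbitrary
$s_j>0$. For measurable $F^j\ge0$ on $\R^n$,
\[
\Big|\sum_jk^j*F^j\Big|_{p/2}\le C(k,p)\Big|\sum_jF^j\Big|_{p/2}.
\]
\end{lemma}

\begin{proof}
For $\zeta\ge0$,
\[
\int\zeta\sum_jk^j*F^j\,dx\le
\int\Big(\sum_jF^j\Big)\sup_j\big(k^j(-\,\cdot)*\zeta\big)\,dx .
\]
Apply H\"older's inequality and \eqref{HL} with $r=(p/2)'$.
\end{proof}

Let $A_0=A[m_0,0,\delta1_{\alpha=2}\mathrm{Id}]$. Its coefficients are
non-random and satisfy Assumption A(i),(ii). The function $w$ is a barrier for
both $A$ and $A_0$.

\begin{lemma}\label{barrier}
Let $r>0$, and let $v\in C^2(\R^d)$ satisfy
$|D^\gamma v(x)|\le r^{|\gamma|}w(rx)$ for $|\gamma|\le2$. Then
\[
|A(t)v(x)|+|A_0(t)v(x)|\le Cr^\alpha w(rx).
\]
\end{lemma}

\begin{proof}
Only Assumption A(i),(ii) will be used, so it suffices to treat $A$. A
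dilation produces the factor $r^\alpha$ and replaces $m(t,y)$ by $m(t,y/r)$.
For $\alpha=1$ it also changes the radius in $\chi$, which has no effect by
A(ii). So we may take $r=1$.

The local terms are bounded by $Cw(x)$. So is the integral over $|y|\le1$, by
Taylor's formula, because $w(x+y)\le Cw(x)$ there. The integral over $|y|>1$
is at most
\[
Cw(x)+C\int w(x+y)w(y)\,dy\le Cw(x),
\]
since $w$ is integrable and one of $|x+y|$, $|y|$ is at least $|x|/2$.
\end{proof}

The stochastic terms of \eqref{eq} that contain the unknown form the triple
\[
\cN v=\big(v(x+y)-v(x),\ 0,\ \sigma^i\partial_iv\big).
\]

\begin{lemma}\label{cont}
For fixed $(t,\omega)$ we have
$|Av|_p+|\cN v|_*\le C|v|_{H_p^\alpha(\R^d)}$.
\end{lemma}

\begin{proof}
By density we may take $v\in\mathcal S$. Lemma~\ref{barrier} and
\eqref{theta} give $|A\theta_j|\le Ca_j\rho_j$. Hence
\[
|(Av)_j|^2=|(A\theta_j)*v_j|^2\le C\rho_j*|a_jv_j|^2 ,
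\]
and the bound for $A$ follows from Lemma~\ref{aver} and \eqref{LP}.

The bound for $\cN$ is clear if $\alpha=2$. Let $\alpha<2$. For $|y|>2^{-j}$
we have $|y|^{-d-\alpha}\le Ca_j\rho_j(y)$. Together with \eqref{mass} and
\eqref{block}, this gives
\[
\int|v_j(x+y)-v_j(x)|^r\ell_t(dy)\le Ca_j\,\rho_j*|v_j|^r(x),\qquad r=2,p .
\]
Therefore, by Lemma~\ref{aver}, the inclusion $\ell_2\subset\ell_p$ and
\eqref{LP},
\[
|\cN v|_*^p\le C\int\Big\{\Big(\sum_j|a_jv_j|^2\Big)^{p/2}
+\sum_j|a_jv_j|^p\Big\}dx\le C|v|^p_{H_p^\alpha}.
\]
\end{proof}

\subsection{Stochastic integrals}

For a triple $G$ that does not depend on $x$, let
\[
M_t(G)=\int_0^t\!\!\int g\,q(ds,dy)+\int_0^t\!\!\int\Phi\,\eta(ds,d\upsilon)
+\int_0^th\,dW_s .
\]
We recall the \emph{moment inequality} of Novikov and Bichteler--Jacod (see
\cite{MR}). Let $Q$ be the compensated integral of a predictable function
$\xi$, with values in a Hilbert space, against a point measure with
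compensator $\pi_t(dz)dt$. Then, for $p\ge2$,
\[
\E\sup_{t\le T}|Q_t|^p\le C(p)\,\E\Big\{
\Big(\int_0^T\!\!\int|\xi|^2\pi_t(dz)dt\Big)^{p/2}
+\int_0^T\!\!\int|\xi|^p\pi_t(dz)dt\Big\}.
\]
For Wiener integrals the corresponding bound, without the last term, is the
Burkholder--Davis--Gundy inequality. We apply these in $\ell_2$ to each of the
three integrals, and use Minkowski's inequality in the last term. For any
sequence of triples $G^j$ this gives
\begin{align}
\E\sup_{t\le T}\Big(\sum_j|M_t(G^j)|^2\Big)^{p/2}
\le{}&C\,\E\Big(\int_0^T\sum_j\|G^j\|^2dt\Big)^{p/2}\notag\\
&+C\,\E\int_0^T\Big(\sum_j[G^j]^2\Big)^{p/2}dt .\label{BJ}
\end{align}

\begin{lemma}\label{integral}
Let $\|G\|+[G]\in\LL_p$. Then $x\mapsto M_t(G(\cdot,x))$ has a c\`adl\`ag
$L_p(\R^d)$-valued version $M_t(G)$. It satisfies
$\langle M_t(G),\varphi\rangle=M_t(\langle G,\varphi\rangle)$ for
$\varphi\in\mathcal S$, and
\[
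\E\sup_{s\le t}|M_s(G)|_p^p\le C\,\E\int_0^t\big|\,\|G\|+[G]\,\big|_p^p\,ds,
\qquad t\le T .
\]
\end{lemma}

\begin{proof}
Apply \eqref{BJ} to the single triple $1_{[0,t]}G(\cdot,x)$, use H\"older's
inequality in time, and integrate in $x$. This gives the estimate, even with
the supremum inside the $x$-integral. The other assertions are obvious if $G$
is a step function of $x$.

In general, replace $G$ by its averages over the dyadic cubes of side $2^{-n}$
in $[-n,n)^d$, and by zero elsewhere. These operators are contractions that
converge strongly to the identity in every $L_p(\R^d,V)$. By dominated
convergence and the estimate, the corresponding integrals converge in
$L_p(\Omega)$, uniformly in $t$. Their limit is the required version.
\end{proof}

Problem \eqref{eq} can now be written as an identity in $L_p(\R^d)$:
\begin{equation}\label{int}
u(t)=u_0+\int_0^t(Au-\lambda u+f)\,ds+M_t(\cN u+G).
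\end{equation}

\begin{remark}\label{closed}\rm
By \eqref{geom} and Lemmas \ref{cont} and \ref{integral}, the right side of
\eqref{int} is c\`adl\`ag in $L_p(\R^d)$ for every $u\in\HH_p^\alpha$. As an
element of $\LL_p$, it depends continuously on
$(u,f)\in\HH_p^\alpha\times\LL_p$. If \eqref{int} holds for almost all
$(t,\omega)$, then its right side is a version of $u$. This version is a
strong solution, since $u(t-)=u(t)$ for almost all $t$. Conversely, every
strong solution satisfies \eqref{int}.
\end{remark}

\section{Model problem. Partial case I}

In this section $u_0=0$ and $G=0$.

\subsection{Auxiliary results}

The symbol of $A[m,b,B]$ is
\[
\psi[m,b,B](t,\xi)=\int\big[e^{i(\xi,y)}-1-i\chi(y)(\xi,y)\big]
\frac{m(t,y)\,dy}{|y|^{d+\alpha}}+i(b(t),\xi)-\tfrac12(B(t)\xi,\xi).
\]
Suppose that the coefficients are non-random, bounded and measurable, with
$m\ge0$ and $B\ge0$. Then there is a c\`adl\`ag process $Z$ with independent
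increments such that
\[
\bar\E e^{i(\xi,Z_t-Z_s)}=\exp\int_s^t\psi[m,b,B](t',\xi)\,dt'
\]
(see \cite[Theorems 9.8 and 11.5]{Sa}). Here $\bar\E$ is the expectation on an
auxiliary probability space. We call $Z$ the process of this symbol.

Let $\psi_0$ be the symbol of $A_0$ and $Z^0$ its process. Set
\[
P_{s,t}v(x)=\bar\E v(x+Z_t^0-Z_s^0),\qquad
Rf(t)=\int_0^te^{-\lambda(t-s)}P_{s,t}f(s)\,ds .
\]

\begin{lemma}\label{det}
For $f\in L_p(E)$ we have $|Rf|_{H_p^\alpha(E)}\le C|f|_{L_p(E)}$.
\end{lemma}

\begin{proof}
Let $j\ge1$, $s\le t$ and $\tau=a_j(t-s)$. We estimate $P_{s,t}\theta_j$ in
two ways.

First, $\operatorname{Re}\psi_0(t,\xi)\le-c|\xi|^\alpha$. This is obvious for
$\alpha=2$, and follows from Assumption $\mathrm A_0$ in polar coordinates for
$\alpha<2$. Fourier inversion gives
\begin{equation}\label{k1}
|P_{s,t}\theta_j(x)|\le C2^{jd}e^{-c\tau}.
\end{equation}

Second, put $r=2^j(1+\tau)^{-1/\alpha}$ and $v(x)=w(rx)$. Since
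$|D^\gamma w|\le Cw$ for $|\gamma|\le2$, Lemma~\ref{barrier} gives
$|A_0v|\le Cr^\alpha v$. By It\^o's formula,
\[
P_{s,t'}v(x)\le v(x)+Cr^\alpha\int_s^{t'}P_{s,t''}v(x)\,dt'',
\qquad s\le t'\le t .
\]
As $r^\alpha(t-s)\le1$, Gronwall's lemma yields $P_{s,t}v\le Cv$. Moreover,
$|\theta_j|\le C2^{jd}v$ by \eqref{theta}. Hence
\begin{equation}\label{k2}
|P_{s,t}\theta_j(x)|\le C2^{jd}w(rx)\le C2^{jd}(1+\tau)^{1+d/\alpha}w(2^jx).
\end{equation}

Take the geometric mean of \eqref{k1} and \eqref{k2}, with weight
$(d+\alpha/2)/(d+\alpha)$ on the latter. The result is
$|P_{s,t}\theta_j|\le Ce^{-c\tau}\rho_j$. Since
$P_{s,t}f_j=(P_{s,t}\theta_j)*f_j$, the Cauchy--Schwarz inequality gives
\[
|a_j(Rf)_j(t)|^2\le C\int_0^ta_je^{-ca_j(t-s)}\rho_j*|f_j(s)|^2ds,
\qquad j\ge1 .
\]
Sum over $j\ge1$ and apply Lemma~\ref{aver}, first in $t$ and then in $x$. For
$j=0$, use $|(Rf)_0|_{L_p(E)}\le T|f_0|_{L_p(E)}$, which holds because
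$P_{s,t}$ is a contraction in $L_p$. The assertion follows from \eqref{LP}.
\end{proof}

\subsection{Solution for a single input function}

\begin{proposition}\label{caseI}
Let $u_0=0$, $G=0$ and $f\in\LL_p$. Then \eqref{int} has a solution with
$|u|_{\HH_p^\alpha}\le C|f|_{\LL_p}$.
\end{proposition}

\begin{proof}
By Remark~\ref{closed}, it suffices to construct $u$, linearly in $f$, on a
dense subspace of $\LL_p$. So let $f$ be a finite sum of products
$\zeta(t,\omega)\varphi(x)$, where $\zeta$ is bounded and
$\hat\varphi\in C_0^\infty(\R^d)$.

$1^0$. \emph{Construction.} Split the symbol $\psi$ of $A$ as
\begin{gather*}
\psi=\psi[l,0,\Sigma]+\psi_0+\psi_1,\\
\psi_1=\psi[m-l-m_0,\ b,\ B-\Sigma-\delta1_{\alpha=2}\mathrm{Id}].
\end{gather*}
By Assumption A(iii), the kernel and the matrix in $\psi_1$ are non-negative.
Let
\begin{gather*}
X_t=\int_0^t\!\!\int\chi(y)y\,q(ds,dy)
+\int_0^t\!\!\int(1-\chi(y))y\,\mu(ds,dy)+\int_0^t\sigma\,dW_s,\\
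e_t(\xi)=\exp\Big\{i(\xi,X_t)+\int_0^t(\psi_0+\psi_1)(s,\xi)\,ds
-\lambda t\Big\},
\end{gather*}
and define $u$ by
\begin{equation}\label{formula}
\hat u(t,\xi)=e_t(\xi)\int_0^te_s(\xi)^{-1}\hat f(s,\xi)\,ds .
\end{equation}
For each $\xi$, It\^o's formula for $e^{i(\xi,X_t)}$ and the product rule give
\[
d\hat u=[(\psi-\lambda)\hat u+\hat f]\,dt
+\int\big(e^{i(\xi,y)}-1\big)\hat u(t-)\,q(dt,dy)
+i\xi_k\sigma^k\hat u\,dW_t .
\]
Since $|e_t/e_s|\le1$ for $s\le t$, the function $\hat u$ is bounded. It
vanishes for $\xi$ outside a fixed compact set. By the stochastic Fubini
theorem we may therefore integrate the last identity in $\xi$ against the
Fourier transform of a test function. This gives \eqref{eq} in weak form.

$2^0$. \emph{Estimate.} Fix $\omega$. Let $Z$ be the process of the symbol
$\psi_1(\omega)$, and put $\Gamma=X(\omega)+Z$. Write
$S_\Gamma f(t,x)=f(t,x+\Gamma_t)$. Comparing Fourier transforms, we see that
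\eqref{formula} means
\[
u=\bar\E\,S_\Gamma RS_{-\Gamma}f .
\]
For every path $\Gamma$, the map $S_\Gamma$ is an isometry of $L_p(E)$ and of
$H_p^\alpha(E)$. Minkowski's inequality and Lemma~\ref{det} give
$|u|_{H_p^\alpha(E)}\le C|f|_{L_p(E)}$ for this $\omega$. It remains to take
$p$-th moments. Measurability of $Z$ in $\omega$ is not needed, because $u$ is
defined by \eqref{formula}.
\end{proof}

\section{Model problem. Partial case II}

Now $u_0\in\BB_{pp}^{\alpha-\alpha/p}(\R^d)$ and $G\in\GG$ are arbitrary, but
the drift is at our disposal. We write
\[
|(u_0,G)|=|u_0|_{\BB_{pp}^{\alpha-\alpha/p}}+|G|_\GG .
\]

\begin{proposition}\label{caseII}
There are $v\in\HH_p^\alpha$ and $F\in\LL_p$ such that
\[
v(t)=u_0+\int_0^t(F-\lambda v)\,ds+M_t(\cN v+G)
\]
and $|v|_{\HH_p^\alpha}+|F|_{\LL_p}\le C|(u_0,G)|$.
\end{proposition}

We first omit $\cN v$ and show that $v$ can be made small.

\begin{lemma}\label{OU}
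For each $N\ge1$ there is a linear map $(u_0,G)\mapsto(v,F)$ such that
\begin{equation}\label{lift}
v(t)=u_0+\int_0^t(F-\lambda v)\,ds+M_t(G)
\end{equation}
and, with $C$ independent of $N$,
\[
|v|_{\HH_p^\alpha}+N^{-1}|F|_{\LL_p}\le CN^{-1/p}|(u_0,G)| .
\]
\end{lemma}

\begin{proof}
$1^0$. For any real numbers $z_j$,
\begin{equation}\label{sum}
\int_0^\infty\Big(\sum_ja_j^2e^{-2Na_jt}z_j^2\Big)^{p/2}dt
\le\frac CN\sum_ja_j^{p-1}|z_j|^p .
\end{equation}
Indeed, by scaling we may take $N=1$. As $(a_j)$ is a geometric sequence,
$\sum_j(a_jt)^{1/p}e^{-a_jt}\le C$ for all $t>0$. So the integrand is at most
\[
C\sup_j\Big((a_jt)^{-1/p}e^{-a_jt}a_j^2z_j^2\Big)^{p/2}
\le C\sum_j(a_jt)^{-1/2}e^{-a_jt}a_j^p|z_j|^p,
\]
and integration gives \eqref{sum}.

$2^0$. Let $\lambda_j=Na_j+\lambda$ and
\[
v^j(t)=e^{-\lambda_jt}(u_0)_j+\int_0^te^{-\lambda_j(t-s)}dM_s(G_j).
\]
The spectrum of $v^j(t)$ lies in $\operatorname{supp}\hat\varphi_j$, and the
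product rule gives
\begin{equation}\label{vj}
v^j(t)=(u_0)_j-\lambda_j\int_0^tv^j\,ds+M_t(G_j).
\end{equation}
For fixed $(t,x)$, inequality \eqref{BJ} yields
\begin{align*}
\E\Big(\sum_j|a_jv^j(t,x)|^2\Big)^{p/2}
\le{}&C\,\E\Big(\sum_ja_j^2e^{-2Na_jt}|(u_0)_j(x)|^2\Big)^{p/2}\\
&+C\,\E\Big(\sum_j\int_0^ta_j^2e^{-2Na_j(t-s)}\|G_j(s,x)\|^2ds\Big)^{p/2}\\
&+C\,\E\int_0^t\Big(\sum_ja_j^2e^{-2Na_j(t-s)}[G_j(s,x)]^2\Big)^{p/2}ds .
\end{align*}
Integrate over $E$. The first and third terms are estimated by \eqref{sum},
the third after changing the order of integration in $s$ and $t$. To the
second apply Lemma~\ref{aver} in $t$, with $s_j=2Na_j$ and
$F^j=(2N)^{-1}a_j\|G_j\|^21_{[0,T]}$. Since $N^{-p/2}\le N^{-1}$, we obtain
\[
\E\int_E\Big(\sum_j|a_jv^j|^2\Big)^{p/2}dx\,dt\le\frac CN|(u_0,G)|^p .
\]
By \eqref{LP2}, the series $v=\sum_jv^j$ and $F=-N\sum_ja_jv^j$ converge in
$\HH_p^\alpha$ and $\LL_p$ respectively, and satisfy the stated bound.
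Finally, sum \eqref{vj} over $j$. By \eqref{geom} and Lemma~\ref{integral},
$\sum_jM_t(G_j)=M_t(G)$, so \eqref{lift} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{caseII}]
Denote by $v(u_0,G)$ the function given by Lemma~\ref{OU}. By
Lemma~\ref{cont} we can fix $N$, depending only on the same parameters as $C$,
such that
\[
|\cN v(u_0,G')|_\GG\le\tfrac12|(u_0,G')|\qquad\text{for all }u_0,\ G' .
\]
The affine map $G'\mapsto G+\cN v(u_0,G')$ is then a contraction of $\GG$. Its
fixed point satisfies $|(u_0,G')|\le2|(u_0,G)|$. The pair $(v,F)$ associated
with $(u_0,G')$ has the required properties.
\end{proof}

\section{General model}

\subsection{Proof of Theorem \ref{main1}}

\emph{Existence.} Take $(v,F)$ from Proposition~\ref{caseII}. By
Lemma~\ref{cont}, $f+Av-F\in\LL_p$. Let $\tilde u$ be the solution given by
Proposition~\ref{caseI} for this input. Then $u=v+\tilde u$ satisfies
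\eqref{int}, and the bounds in the two propositions give \eqref{est1}. By
Remark~\ref{closed}, $u$ has a version that is a strong solution.

\emph{Uniqueness.} Let $v$ be the difference of two strong solutions. Since
$A$ and $\cN$ commute with convolutions, each block $v_j$ satisfies
\eqref{int} with zero inputs. Also,
$|v_j|_{H_p^\alpha}\le|J^\alpha\theta_j|_1|v_j|_p$. By \eqref{geom} and Lemmas
\ref{cont} and \ref{integral},
\[
\E|v_j(t)|_p^p\le C_{j,\lambda}\int_0^t\E|v_j(s)|_p^p\,ds<\infty .
\]
Gronwall's lemma gives $v_j=0$ for every $j$. Hence $v=0$, and
Theorem~\ref{main1} is proved.

\subsection{Proof of Theorem \ref{main2}}

It remains to compare the norms in the two theorems. The following lemma does
so without reference to the equation.

\begin{lemma}\label{shift}
Let $\alpha<2$. For fixed $(t,\omega)$ and all $\varepsilon>0$,
\[
|\Lambda g|_*+|\Lambda^{-1}g|_*+|I_\varepsilon g|_p\le C|g|_* .
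\]
\end{lemma}

\begin{proof}
$1^0$. We treat $\Lambda$. For $\Lambda^{-1}$, only the sign of the shift
changes. By Fubini's theorem, $\big|[\Lambda g_j]\big|_p=\big|[g_j]\big|_p$.
This handles the second term in $|\Lambda g|_*^p$, and both terms if $p=2$.
So let $r=p/2>1$. By duality it suffices to show that
\[
S:=\sum_ja_j\int\|\Lambda g_j\|^2\zeta\,dx\le C|g|_*^2
\]
whenever $\zeta\ge0$ and $|\zeta|_{r'}=1$. For integers $j$ put
\[
\zeta^j=\sup_{-\infty<i\le j}\rho_i*\zeta,\qquad\zeta^*=\sup_j\zeta^j .
\]
Each $\zeta^j$ is finite by H\"older's inequality, and $|\zeta^*|_{r'}\le C$
by \eqref{HL}. The first inequality in \eqref{block} gives
\[
S\le C\sum_ja_j\iint|g_j(x,y)|^2\zeta^j(x+y)\,\ell_t(dy)\,dx .
\]
Let $k=k(j,y)$ be the least integer $k\ge0$ with $|y|\le2^{k-j}$. By
\eqref{slow}, $\zeta^{j-k}(x+y)\le C\zeta^*(x)$. Thus
\[
\zeta^j(x+y)\le C\zeta^*(x)+(\zeta^j-\zeta^{j-k})(x+y).
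\]
Apply H\"older's inequality to each of the two resulting terms. In the second,
write $a_j=(a_j^{p-1})^{1/r}(a_j^{-1})^{1/r'}$. We get
\[
S\le C|g|_*^2\,(1+D^{1/r'}),\qquad
D=\sum_{j\ge0}a_j^{-1}\int\big|\zeta^j-\zeta^{j-k(j,y)}\big|_{r'}^{r'}\,
\ell_t(dy).
\]
Points with $k(j,y)=0$ do not contribute to $D$. For $k\ge1$, \eqref{mass}
gives $\ell_t\{y:k(j,y)=k\}\le Ca_j2^{-k\alpha}$. Since $\zeta^j$ is
non-decreasing in $j$,
\[
\sum_{j\ge0}(\zeta^j-\zeta^{j-k})^{r'}
\le\sum_{j\ge0}\big[(\zeta^j)^{r'}-(\zeta^{j-k})^{r'}\big]
\le k(\zeta^*)^{r'} .
\]
Hence $D\le C\sum_{k\ge1}k2^{-k\alpha}\le C$, as required.

$2^0$. We have
\[
(I_\varepsilon g)_j(x)=\int_{|y|>\varepsilon}[g_j(x-y,y)-g_j(x,y)]\,\ell_t(dy).
\]
Use the Cauchy--Schwarz inequality and \eqref{mass}, and then the second
inequality in \eqref{block} on $\{|y|\le2^{-j}\}$:
\begin{align*}
|(I_\varepsilon g)_j(x)|^2
&\le Ca_j\int\frac{|g_j(x-y,y)-g_j(x,y)|^2}{(1\wedge2^j|y|)^2}\,\ell_t(dy)\\
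&\le Ca_j\big(\rho_j*\|g_j\|^2+\|g_j\|^2+\|\Lambda g_j\|^2\big)(x).
\end{align*}
Now \eqref{LP}, Lemma~\ref{aver} and part $1^0$ give
$|I_\varepsilon g|_p\le C|g|_*$.
\end{proof}

For $\alpha=2$ we have $g=0$, and the two theorems coincide. Let $\alpha<2$.
By Lemma~\ref{shift}, $|\Lambda g|_\GG\asymp|g|_\GG$. For
$0<\varepsilon'<\varepsilon$, the same lemma gives
\[
|I_{\varepsilon'}g-I_\varepsilon g|_{\LL_p}
=|I_{\varepsilon'}(g1_{|y|\le\varepsilon})|_{\LL_p}
\le C|g1_{|y|\le\varepsilon}|_\GG .
\]
The right side tends to zero with $\varepsilon$, by dominated convergence. So
$Ig$ exists in $\LL_p$, and $|Ig|_{\LL_p}\le C|g|_\GG$. Consequently,
\[
|f|_{\LL_p}+|g|_\GG\le|f+Ig|_{\LL_p}+C|g|_\GG
\le|f+Ig|_{\LL_p}+C|\Lambda g|_\GG .
\]
Substituting this into \eqref{est1} completes the proof of
Theorem~\ref{main2}.

\end{document}
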